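\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}

\def\bP{{\mathbb P}}
\def\bQ{{\mathbb Q}}
\def\cC{{\mathcal C}}
\def\cE{{\mathcal E}}
\def\cO{{\mathcal O}}
\def\Mbar{\overline{M}}

\title[Rational curves on del Pezzo surfaces]{Rational curves on del Pezzo surfaces:\\ a direct proof of irreducibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beheshti, Lehmann, Riedl and Tanimoto classified the components of the space of rational curves of a given nef class on a del Pezzo surface in most positive characteristics. We give a direct proof of their theorem under the same hypotheses. It uses neither a lifting to characteristic $0$ nor Testa's irreducibility theorem, and it reproves the latter in anticanonical degree at least $3$.
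\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a smooth del Pezzo surface of degree $d$ over an algebraically closed field $k$ of characteristic $p \geq 0$, and let $\beta$ be a nef class on $S$. We want to list the components of the Kontsevich space $\Mbar_{0,0}(S,\beta)$ whose general member has irreducible domain.

In characteristic $0$, Testa \cite{Tes05,Tes09} proved that the birational maps fill at most one component, provided that $d\geq 2$, or that $d=1$, $S$ is general and $\beta\neq -K_S$. Beheshti, Lehmann, Riedl and Tanimoto \cite{BLRT} specialized his theorem twice, first to all surfaces of degree $1$ and then to characteristic $p$. Here we obtain their classification by a single induction over the field $k$.

\subsection{Summary of main results}
Throughout the paper we make the following assumption. When $p>0$ it is the hypothesis of \cite[Theorem 1.5]{BLRT}.
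\begin{itemize}
\item[(H)] If $d\leq 3$ then $p\neq 2$. If $d=1$ then $p=0$ or $p\geq 11$. If $d=2$ and $p=3$, then $S$ is not the double plane branched along the Klein quartic $zx^3+xy^3+yz^3=0$.
\end{itemize}
A \emph{conic} is a rational curve of anticanonical degree $2$. The class $Q$ of a conic is one of:
\begin{itemize}
\item[(i)] the class of a smooth conic;
\item[(ii)] $-K_S$ with $d=2$, or the pullback of this class to a surface with $d=1$;
\item[(iii)] $-2K_S$ with $d=1$.
\end{itemize}
A nef class has square zero exactly when it is a multiple of a class as in (i).

\begin{theo}\label{theo:main}
Assume {\rm (H)}, and let $\beta$ be a nef class with $-K_S\cdot\beta\geq 3$. The components of $\Mbar_{0,0}(S,\beta)$ whose general member has irreducible domain are exactly the following.
\begin{enumerate}
\item If $\beta^2>0$, there is one component whose general member is birational onto its image. This general member is free.
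\item If $\beta=mQ$ for the class $Q$ of a conic, there are components whose general member is a degree $m$ cover of a conic. There is exactly one in cases {\rm (i)} and {\rm (ii)}, and at least one in case {\rm (iii)}.
\item If $d=1$ and $\beta=-mK_S$, the degree $m$ covers of each rational member of $|-K_S|$ fill a component.
\end{enumerate}
\end{theo}

Parts (1) and (2) give the four cases of \cite[Theorem 1.5]{BLRT}. For $p=0$ they also give \cite[Theorem 1.6]{BLRT}.

\begin{rema}
The components in (3) have dimension $2m-2$, which exceeds the expected dimension, and their curves do not dominate $S$. They are omitted from the statement of \cite[Theorem 1.5]{BLRT}. That statement should be read as a count of the dominant components, which is how it is quoted in \cite[Section 3]{Tan25}.
\end{rema}

\subsection{Our methods}
We work with the space $R(\beta)$ of stable maps whose image is a reduced divisor. Restricting divisors to an elliptic curve in $|-K_S|$ shows at once that $R(\beta)$ has the expected dimension, so it is a local complete intersection (Proposition \ref{prop:lci}). By Bend-and-Break it is smooth in codimension $1$, hence normal (Theorem \ref{theo:normal}).

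Normality is what shortens the proof. A connected family in $R(\beta)$ stays in one component, whatever tangencies and singularities it meets. So we need no obstruction computations along our degenerations, no monodromy groups, and no generality assumption on $S$. Two connected families suffice (Lemmas \ref{lemm:comb} and \ref{lemm:quartic}). With them, induction shows that each component is determined by a $(-1)$-curve $E$ which splits off from its curves. Finally we move $E$ to a fixed $(-1)$-curve by subtracting positive roots, and check that the component does not change.

\subsection{Previous works}
The closest earlier proofs are those of \cite{Tes05,Tes09} and \cite{BLRT}. The plan of breaking curves and connecting the broken curves with the help of the Weyl group is Testa's. He carries it out inside the smooth locus of the moduli space, which requires a detailed study of conormal sheaves and of curves of low degree.

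Sections \ref{sect:low} and \ref{sect:normal} adapt ideas from \cite[Sections 4 and 5, Lemma 7.3]{BLRT}: the induction by Bend-and-Break, the transversality argument, the use of Pardini's theorem, and the use of genus change, which enters there through \cite{IIL20}. We prove what we need, and no result of \cite{BLRT} or of Testa is used. The analysis of conics in \cite[Section 3]{BLRT} is replaced by Lemma \ref{lemm:dim}. The Fulton--Lazarsfeld theorem and the two specialization arguments are not needed.

Deducing that a Kontsevich space is a local complete intersection from a dimension count, and then arguing by induction on its boundary, is the method of \cite{HRS04,CS09}. Comparing the branches of a Severi variety at a reducible curve is the method of \cite{Har86}. Intersection theory on the surface swept out by a one-parameter family, which we use in Lemma \ref{lemm:break}, appears in \cite{Ran99}. The connectedness used in Lemma \ref{lemm:comb} is the simplest case of \cite{FH79}. Conic bundles are used in a different way in \cite{Tan25}, to parametrize spaces of rational curves.

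\medskip
\noindent{\bf Notation:}
The \emph{degree} of a class $\gamma$ is $-K_S\cdot\gamma$. A \emph{rational curve} is an integral curve on $S$ with normalization $\bP^1$, and we identify it with its normalization map. A \emph{line} is a rational curve of degree $1$. Dimensions of families of curves are measured in the linear system. Stable maps have genus $0$, and the \emph{image} of $f\colon Z\to S$ is the divisor $f_*[Z]$. We write
\begin{itemize}
\item $\cC$ for the set of classes of rational curves;
\item $V(\gamma)\subset|\gamma|$ for the set of reduced divisors all of whose components are rational;
\item $R(\gamma)\subset \Mbar_{0,0}(S,\gamma)$ for the open subscheme of maps with reduced image.
\end{itemize}
The maps in $R(\gamma)$ have no automorphisms. The morphism $R(\gamma)\to V(\gamma)$ is proper, and its image consists of the connected divisors.

\section{Preliminaries}

\subsection{Divisor classes}\label{subsec:classes}
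Suppose that $d\leq 4$ and put $r=9-d\geq 5$. A \emph{basis} is a basis $H,E_1,\dots,E_r$ of $\mathrm{Pic}(S)$ given by a birational morphism to $\bP^2$. A \emph{root} is a class $\alpha$ of degree $0$ with $\alpha^2=-2$. We use the following standard facts \cite[Chapter IV]{Man86}, \cite{Dem80}.
\begin{itemize}
\item The reflections $s_\alpha(\gamma)=\gamma+(\gamma\cdot\alpha)\alpha$ generate a finite Weyl group, with simple roots $H-E_1-E_2-E_3$ and $E_i-E_{i+1}$. This group permutes the bases, preserves the nef cone, and is transitive on $(-1)$-curves.
\item A class of degree $1$ and square $\geq -1$ is the class of a $(-1)$-curve, or is $-K_S$ with $d=1$.
\item A class of degree $2$ and square $0$ is the class of a fiber of a conic bundle $S\to\bP^1$. We call it a \emph{fiber class}.
\item For a $(-1)$-curve $E$ and a root $\alpha$ we have $|E\cdot\alpha|\leq 1$, unless $d=1$ and $E=-K_S\pm\alpha$. This is the Cauchy--Schwarz inequality in $K_S^\perp$.
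\end{itemize}

Put $F_i=H-E_i$ and $A_j=3H-E_1-\dots-E_j$ for $3\leq j\leq r$. Thus $A_8$ exists only for $d=1$, and then equals $-K_S$. A nef class is \emph{standard} if it has non-negative product with every simple root. Every nef class is standard in some basis. A standard class has the form $aH-\sum b_iE_i$ with $b_1\geq\dots\geq b_r\geq 0$ and $a\geq b_1+b_2+b_3$. It is therefore a sum of the nef classes
\begin{equation}\label{eq:gens}
H,\quad F_1,\quad F_1+F_2,\quad A_3,\ \dots,\ A_r,
\end{equation}
with multiplicities $a-b_1-b_2-b_3,\ b_1-b_2,\ \dots,\ b_{r-1}-b_r,\ b_r$ (compare \cite{Hb85}).

It follows that a nef class of square $0$ is a multiple of a fiber class, and that a nef class of degree $2$ is $F_1$, $A_7$ or $2A_8$ in some basis. These are the cases (i)--(iii) of the introduction. Both statements extend to $d\geq 5$ by blowing up general points.

The linear system $|A_7|$ defines a morphism $\phi\colon S\to\bP^2$. It contracts $E_8$ if $d=1$, and is then a double cover branched along a smooth quartic $B$. The members of $V(A_7)$ are the pullbacks of the tangent lines of $B$. In particular $V(A_7)$ is irreducible.

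\subsection{Deformation theory of stable maps}
We refer to \cite{Beh97} and \cite[Chapter II]{Kol96}. Near a stable map $f$ of degree $e$, the moduli stack is cut out by $o$ equations in a smooth stack of dimension $e-1+o$, for some $o\leq h^1(f^*T_S)$. We call $f$ \emph{unobstructed} if the stack is smooth of dimension $e-1$ at $f$. This is an open condition. A map $f\colon\bP^1\to S$ is \emph{free} if $f^*T_S$ is globally generated. A free map is unobstructed, and the evaluation map of the universal curve is smooth along it.

If $f$ is a rational curve of degree $e$ and $df$ has $t$ zeros, there is an exact sequence
\[
0\to\cO(2+t)\to f^*T_S\to\cO(e-2-t)\to 0 .
\]
Hence
\begin{equation}\label{eq:t}
f\text{ is free if }t\leq e-2,\qquad f\text{ is unobstructed if }t\leq e-1.
\end{equation}

A \emph{gluing} of stable maps $f_1,f_2$ of classes $\gamma_1,\gamma_2$ is the stable map defined by a point of $\Mbar_{0,1}(S,\gamma_1)\times_S\Mbar_{0,1}(S,\gamma_2)$ over $(f_1,f_2)$. If $f_1$ is a rational curve, we call it a \emph{leaf} of the gluing.

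A gluing of a free curve with an unobstructed map is unobstructed. Indeed, the fiber product is then smooth of dimension $e-2$, and it is \'etale locally cut out in the moduli stack by one equation.

\subsection{Curves in characteristic $p$}
We quote two classical results. In both, $p>2$.

\begin{theo}[\cite{Tat52}; see also \cite{Sch09}]\label{theo:tate}
Let $Y$ be a normal, proper, geometrically integral curve over a field of characteristic $p$. The difference between its arithmetic genus and its geometric genus over the algebraic closure is divisible by $(p-1)/2$.
\end{theo}

\begin{theo}[{\cite[Corollary 2.2 and Proposition 3.7]{Par86}}]\label{theo:pardini}
If every point of a smooth plane quartic is a flex, then $p=3$ and the quartic is projectively equivalent to the Klein quartic.
\end{theo}

\section{Dimension and existence of families}

\begin{lemm}\label{lemm:dim}
Let $\gamma$ have degree $e\geq 1$. The divisors in $|\gamma|$ all of whose components are rational form a closed subset of dimension at most $e-1$.
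\end{lemm}

\begin{proof}
The subset is closed because a specialization of a rational curve has rational components. There is a smooth curve $D\in|-K_S|$. For $d\geq 3$ this is Bertini's theorem, for $d=2$ take the pullback of a line transverse to $B$, and for $d=1$ apply Theorem \ref{theo:tate} to the generic member of the pencil.

Since $D$ has genus $1$, none of our divisors contains it. So our subset misses the center of the linear projection $|\gamma|\dashrightarrow|\cO_D(\gamma)|\cong\bP^{e-1}$, and it maps finitely to $\bP^{e-1}$.
\end{proof}

Passing through a point is a hyperplane condition in $|\gamma|$. Thus a rational curve of degree $e$ passes through at most $e-1$ general points. Moreover, a curve through $n$ general points lies outside any given family of dimension less than $n$.

\begin{prop}\label{prop:lci}
Let $\gamma$ have degree $e \geq 1$. Then $R(\gamma)$ is empty or a local complete intersection of pure dimension $e-1$. The maps with two non-contracted components form a subset of dimension $\leq e-2$, and those with three or more form a subset of dimension $\leq e-3$. In particular, rational curves are dense in $R(\gamma)$.
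\end{prop}

\begin{proof}
By Lemma \ref{lemm:dim}, the images with $j$ components vary in dimension at most $e-j$. A map is determined by its image up to finitely many choices and the moduli of its contracted subtrees. There are no such subtrees if $j\leq 2$. A contracted subtree meeting $m$ other components has at most $m-3$ moduli, and for $j\geq 3$ these numbers add up to at most $j-3$. This gives the upper bounds. The description of the local equations gives the rest.
\end{proof}

Consequently $\gamma\in\cC$ as soon as $V(\gamma)$ has a connected member, and every rational curve of degree $\geq 2$ moves.

\begin{lemm}\label{lemm:exist}
\begin{enumerate}
\item If $\gamma$ is nef, some member of $V(\gamma)$ contains no $(-1)$-curve.
\item The set $\cC$ consists of the classes of $(-1)$-curves, the fiber classes, and the nef classes of positive square.
\item Suppose that $d\leq 4$. If $\gamma\in\cC$ and $\alpha$ is a root with $\gamma\cdot\alpha>0$, then $\gamma+\alpha\in\cC$.
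\end{enumerate}
\end{lemm}

\begin{proof}
After blowing up general points we may assume that $d\leq 4$. The classes \eqref{eq:gens} and $2A_8$ lie in $\cC$. For $A_j$ with $j\leq 7$ use the union of a plane line and a plane conic, for $A_8$ a singular plane cubic, and for $2A_8$ the two $(-1)$-curves $E_8$ and $2A_8-E_8$. All of these classes except $A_8$ have moving rational members. Write $\gamma$ as a sum of them, using $A_8$ at most once, and add general members. This proves (1).

A nef divisor of positive square is connected by the Hodge Index Theorem, so (1) gives one inclusion in (2). The other follows from adjunction.

For (3), the class $\gamma+\alpha$ has the same degree as $\gamma$, and $(\gamma+\alpha)^2\geq\gamma^2$. It lies on the segment from $\gamma$ to $s_\alpha(\gamma)$, so it is nef if $\gamma$ is. Now apply (2).
\end{proof}

For $\gamma\in\cC$ every member of $|\gamma|$ is connected. So $R(\gamma)\to V(\gamma)$ is proper and surjective, and it is bijective over the dense set of rational curves. We use this to identify the components of $R(\gamma)$ with those of $V(\gamma)$.

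\section{Low degree curves}\label{sect:low}

When $d=1$, the pencil $|-K_S|$ has finitely many rational members $N$. Call a rational curve $f$ \emph{good} if it is free and, when $d=1$, the divisor $f^*N$ is reduced for each such $N$. This section and the next prove the following statement.

\begin{prop}\label{prop:free}
Let $f$ be a general member of an irreducible family $W$ of rational curves of degree $e$, with $n=\dim W\geq 1$.
\begin{enumerate}
\item If $n=e-1$, then $f$ is good.
\item If $n=e-2$, then $f$ is unobstructed.
\end{enumerate}
\end{prop}

\begin{lemm}\label{lemm:base}
Proposition \ref{prop:free} holds when $n\leq 2$.
\end{lemm}

\begin{proof}
Here $2\leq e\leq 4$, and $e=4$ occurs only in (2), with $n=2$. By the Hodge Index Theorem the arithmetic genus of the image satisfies $p_a\leq 1+\frac12(e^2/d-e)$.

\textbf{Case 1:} $d\geq 2$. We use \eqref{eq:t}. If the semigroup of a branch contains an integer $m$ which is nonzero in $k$, then $df$ vanishes to order at most $m-1$ on that branch.

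If $d\geq 4$, then $p_a=0$ for $e\leq 3$ and $p_a\leq 1$ for $e=4$. A cusp has semigroup $\langle 2,3\rangle$, so $t\leq 2$ in the last case.

If $d=2$ or $3$, then $p\neq 2$. We have $p_a\leq 1$ for $e\leq 3$ and $p_a\leq 3$ for $e=4$. A singular plane branch with $\delta$-invariant at most $3$ either has multiplicity $2$, or has semigroup $\langle 3,4\rangle$ and $\delta=3$. Hence $t\leq p_a$. This settles everything except $e=2$, $p_a=1$. In that case $d=2$ and the curve is the pullback of a general tangent line of $B$. By Theorem \ref{theo:pardini} and (H) this line is not a flex tangent, so the curve is nodal and $t=0$.

\textbf{Case 2:} $d=1$. Now $p_a\leq 4$ for $e\leq 3$ and $p_a\leq 7$ for $e=4$. We show that $f$ is always free. Put $\kappa=k(W)$, and let $Y$ be the normalization of the generic member of $W$, a curve over $\kappa$. We claim that, after a generically finite base change $W'\to W$ with nonzero differential, the generic member has smooth normalization.

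This is clear if $Y$ is smooth. Otherwise $p\geq 11$, and Theorem \ref{theo:tate} shows that $e=4$ and that $Y$ has genus $(p-1)/2\leq 7$. Let $y\in Y$ be a non-smooth point. The pencil $|-K_S|$ gives a map $Y\to\bP^1_\kappa$ of degree at most $4$, which is therefore separable. It is not \'etale at $y$, so by Riemann--Hurwitz
\[
[\kappa(y):\kappa]\leq (2\cdot 7-2)+2\cdot 4<p^2=[\kappa^{1/p}:\kappa].
\]
Thus $\kappa\not\subset\kappa(y)^p$, and the base change with function field $\kappa(y)$ has nonzero differential. The curve $Y_{\kappa(y)}$ has a non-smooth rational point, so it is not normal. Its normalization has smaller genus, which must be $0$ by Theorem \ref{theo:tate}. This proves the claim.

After a further separable base change, the curves are parametrized by a morphism $\bP^1\times W'\to S$. At a general point of $W'$ some tangent vector moves the image divisor to first order. The corresponding section of $f^*T_S$ is not everywhere tangent to the curve, so it gives a nonzero section of $\cO(e-2-t)$. Hence $f$ is free.

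It remains to check $f^*N$ in (1). Over the locus of free curves the evaluation map is smooth, so the preimage of $N$ in the universal curve is reduced. It is finite and flat of degree $e\leq 3$ over that locus, hence generically \'etale. So $f^*N$ is reduced.
\end{proof}

\section{Normality via Bend and Break}\label{sect:normal}

\begin{lemm}\label{lemm:line}
A gluing of a good curve with a line is unobstructed.
\end{lemm}

\begin{proof}
An immersed line is unobstructed by \eqref{eq:t}, so we need only treat a cuspidal curve $N\in|-K_S|$ with $d=1$. Its normal sheaf modulo torsion is $\cO(-2)$. The good curve is transverse to $N$. So the obstruction space of the gluing is $H^1$ of its normal sheaf, and this sheaf restricts on each component to the normal sheaf of that component twisted by the node \cite[Lemma 2.6]{GHS03}. One restriction is globally generated, and the other is $\cO(-1)$ plus torsion. Hence $H^1=0$.
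\end{proof}

The next lemma is the form of Mori's Bend-and-Break used in \cite[Section 5]{BLRT}.

\begin{lemm}\label{lemm:bb}
Consider a complete one-parameter family of stable maps whose general member is a moving rational curve through two fixed points $q_1\neq q_2$. Then some member has two non-contracted components whose images meet $\{q_1,q_2\}$.
\end{lemm}

\begin{proof}
After a base change the family has sections $\sigma_1,\sigma_2$ mapping to $q_1,q_2$. Suppose that each fiber has only one such component. Contract all the other components to obtain a $\bP^1$-bundle. Any subtree that we contract and that meets $\sigma_i$ is mapped entirely to $q_i$. So the two sections remain disjoint, and the map to $S$ is defined along them and contracts them. Therefore $(\sigma_1-\sigma_2)^2=\sigma_1^2+\sigma_2^2<0$. But on a $\bP^1$-bundle $(\sigma_1-\sigma_2)^2=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:free}]
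We use induction on $e$. By Lemma \ref{lemm:base} we may assume that $n\geq 3$. Fix $n-1$ general points, and apply Lemma \ref{lemm:bb} to a one-parameter family in $W$ through them. We obtain a limit $g$ through all of the points. Let $e_i$ be the degree of its $i$-th non-contracted component, and let $n_i$ be the number of our points on the image of that component. At least two of the $n_i$ are positive. The numbers $c_i=e_i-n_i$ satisfy
\[
c_i\geq 1,\qquad \sum c_i\leq e-n+1\leq 3 .
\]
A multiple cover has $c_i\geq 2$, and it has $c_i\geq 3$ if $n_i>0$. So there are no multiple covers. By induction, a component with $c_i=1$ is good if $n_i>0$, and is a line otherwise.

In (1), $g$ is a gluing of two good curves through complementary sets of points. They form a general pair. A general free curve avoids any given finite set, so the two curves do not meet on any $N$. Hence $g^*T_S$ is globally generated with vanishing $H^1$, and each $g^*N$ is reduced. These conditions are open, so $f$ is good.

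In (2), suppose first that $g$ has two non-contracted components. One is good, and the other is unobstructed by induction, so $g$ is unobstructed. Otherwise $g$ has three. Two are good and the third is good or a line. At least two of the three are leaves, so $g$ has a good leaf. The rest of $g$ is unobstructed, by Lemma \ref{lemm:line} if it contains a line. So $g$ is again unobstructed. In both cases $f$ is unobstructed by openness.
\end{proof}

\begin{theo}\label{theo:normal}
If $\beta$ has degree $e\geq 3$, then $R(\beta)$ is normal. In particular its irreducible components are disjoint.
\end{theo}

\begin{proof}
By Proposition \ref{prop:lci} and Serre's criterion, it suffices to show that the general point of a prime divisor in $R(\beta)$ is unobstructed. If this point is a rational curve, apply Proposition \ref{prop:free}(2). Otherwise, by dimension, it is a gluing of two rational curves which are general in their components. One of them is good and the other is good or a line, so the gluing is unobstructed.
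\end{proof}

\section{Breaking and gluing curves}

In this section $\beta\in\cC$ has degree $e\geq 3$. The first two lemmas let us move inside a component.

\begin{lemm}\label{lemm:break}
Let $\gamma\in\cC$ have degree $c\geq 2$, and let $\Lambda\subset\mathrm{Pic}(S)_\bQ$ be a subspace of codimension at least $2$ containing $\gamma$. Then every component of $R(\gamma)$ contains a gluing of two rational curves whose classes are not in $\Lambda$.
\end{lemm}

\begin{proof}
In the closure of the component take a complete one-parameter family through $c-2$ general points whose general member is a rational curve. Let $X$ be a resolution of its total space. The space $N_1(X)_\bQ$ is spanned by one multisection and the components of the fibers, and it surjects onto $\mathrm{Pic}(S)_\bQ$. So some image $\sum m_iC_i$ has a component whose class is not in $\Lambda$. This image has at least two distinct components. Since it passes through $c-2$ general points, Lemma \ref{lemm:dim} forces it to be $C_1+C_2$. As $C_1+C_2\in\Lambda$, neither class is in $\Lambda$.
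\end{proof}

\begin{lemm}\label{lemm:glue}
Suppose that a component $M$ of $R(\beta)$ contains a gluing of $f_1$ and $f_2$. Let $Z_i$ be a component of $R(\gamma_i)$ containing $f_i$. If the images of $g_1\in Z_1$ and $g_2\in Z_2$ have no common component, then $M$ contains a gluing of $g_1$ and $g_2$.
\end{lemm}

\begin{proof}
The pairs with no common component form an irreducible open set $T\subset Z_1\times Z_2$ of dimension $e-2$. The space $G$ of their gluings is proper over $T$. It is locally cut out by two equations in the product of the universal curves, so its components have dimension at least $e-2$. The map $G\to R(\beta)$ has finite fibers. By Proposition \ref{prop:lci}, the general point of any component of $G$ therefore lies over a pair of rational curves. Over such pairs $G\to T$ has finite fibers. Thus every component of $G$ surjects onto $T$. A component of $G$ through the given gluing maps into $M$ by Theorem \ref{theo:normal}.
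\end{proof}

A reducible curve is usually the image of several stable maps, so Theorem \ref{theo:normal} does not prevent the components of $V(\beta)$ from meeting. The next two lemmas give curves which lie on only one of them.

\begin{lemm}\label{lemm:comb}
Let $F$ be a fiber class such that $V(\beta-F)$ is irreducible. Then at most one component of $V(\beta)$ has a member containing a smooth curve of class $F$.
\end{lemm}

\begin{proof}
Let $\pi\colon S\to\bP^1$ be the conic bundle. Fix distinct rational curves $\Gamma_1,\dots,\Gamma_n$, not contracted by $\pi$, with total class $\beta-F$. A \emph{comb} with these teeth is obtained by attaching the $\Gamma_i$ at the marked points of an $n$-pointed stable map of class $F$.

We claim that the combs with given teeth form a connected subset of $R(\beta)$. Their parameter space maps properly, with connected fibers, onto the fiber product $\widetilde\Gamma_1\times_{\bP^1}\dots\times_{\bP^1}\widetilde\Gamma_n$ of the normalizations. The diagonal of $\bP^1\times\bP^1$ is ample. So the fiber product of two integral curves finite over $\bP^1$ is an ample divisor in their product, and hence is connected. The claim follows by induction on $n$.

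Now let $M$ be a component as in the statement. It contains maps with a \emph{handle}, by which we mean a connected subcurve of the domain whose image is a fiber of $\pi$. Among these maps and handles, choose one with the fewest non-contracted components outside the handle. Each tree attached to the handle is then a single rational curve, since otherwise Lemma \ref{lemm:glue} lets us replace it by a general rational curve. So the map is a comb, and $M$ contains all combs with the same teeth.

The teeth are disjoint. Indeed, if two of them met, one of these combs would have both attached to a common contracted component. Together they would form a reducible tree attached to a handle, contrary to what we just showed.

Let $U\subset V(\beta-F)$ be the open set of disjoint unions of rational curves not contracted by $\pi$. Let $U'\subset V(\beta)$ be the set of sums of a smooth fiber and a member of $U$. We have shown that $M$ meets $U'$. All maps with a given image in $U'$ are combs with the same teeth, so each point of $U'$ lies on only one component of $V(\beta)$. Since $U'$ is irreducible, only one component meets it.
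\end{proof}

\begin{lemm}\label{lemm:quartic}
Suppose that $d=1$ and $\beta=A_7+E$, where $E$ is a $(-1)$-curve with $m=A_7\cdot E\geq 2$. If $C$ is a rational curve of class $A_7$, then $C+E$ lies on only one component of $V(\beta)$.
\end{lemm}

\begin{proof}
Note that $m=1+E_8\cdot E\leq 4$. No member of $|A_7|$ contains $E$, since $A_7-E$ has degree $1$ and square less than $-1$. Let $w^2=g$ be the equation of the double plane. The point $\phi(E_8)$ is not on $B$, since $A_7-2E_8$ has degree $0$ and so is not effective. The ramification curve $\Theta\subset S$ is thus isomorphic to $B$ and has class $2A_7$.

Let $Y\subset B\times S$ be the family of pullbacks of the tangent lines of $B$. On the tangent line at $b$ we have $g=u^2h$, where $u$ is a linear form vanishing at $b$. Adjoining $v=w/u$, which satisfies $v^2=h$, gives a finite birational morphism $\nu\colon X\to Y$. The surface $X$ is a family of stable maps over $B$. The sheaf $\nu_*\cO_X/\cO_Y$ is a line bundle on the curve $u=w=0$, which is a copy of $\Theta$.

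Put $I=Y\cap(B\times E)$ and $I'=\nu^{-1}(I)$. The curve $I'$ parametrizes gluings of $E$ with the fibers of $X$, and these include all maps with image $C+E$. By Theorem \ref{theo:normal} it suffices to show that $I'$ is connected.

The divisor $I\subset B\times E$ is finite over $B$. It has degree $12$ over $E$, because a polar cubic meets $B$ in $12$ points. The curves $I$ and $I'$ are Cohen--Macaulay, and $\nu_*\cO_{I'}/\cO_I$ has length $\Theta\cdot E=2m\leq 8$. If $I'$ were disconnected, we could write $I=I_1+I_2$ with
\[
\cO_I\subset\cO_{I_1}\oplus\cO_{I_2}\subset\nu_*\cO_{I'},
\]
so that $I_1\cdot I_2\leq 8$. But if $I_j$ has degree $m_j\geq 1$ over $B$ and degree $n_j$ over $E$, then
\[
I_1\cdot I_2=m_1n_2+m_2n_1\geq n_1+n_2=12. \qedhere
\]
\end{proof}

\section{Irreducibility of moduli spaces}

\subsection{Splitting off a fiber or a $(-1)$-curve}

\begin{lemm}\label{lemm:split}
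Suppose that $d\leq 4$, and let $\gamma\in\cC$ have degree at least $2$.
\begin{enumerate}
\item Suppose that $\gamma$ is not $A_7$, $2A_8$ or $3A_8$ in any basis. Then either $\gamma-F$ is nef for some fiber class $F$, or there are three $(-1)$-curves $G$ for each of which $\gamma-G-F$ is nef for some fiber class $F$.
\item If $\alpha$ is a root with $\gamma\cdot\alpha>0$, then there are two $(-1)$-curves $L$ such that $\gamma-L\in\cC$ and $(\gamma-L)\cdot\alpha>0$.
\end{enumerate}
\end{lemm}

\begin{proof}
Take a basis in which $\gamma$ is standard, and write $\gamma$ as a sum of the classes \eqref{eq:gens}.

(1) The sum has a partial sum $\omega$ in one of the two lists
\[
F_1,\ F_1+F_2,\ A_3,\ A_4,\ A_5,\ 2A_7,\ 4A_8 \qquad\text{and}\qquad H,\ A_6,\ A_7+A_8 .
\]
For the first list $\omega-F_1$ is nef: it is zero, a fiber class, or a class of plane conics through at most three points. For the second list the classes $\omega-F_i$ with $i=1,2,3$ have degree $1$ and square $-1$.

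(2) We first show that $\gamma-E_i\in\cC$ for $i=3,4,5$. Write $\gamma=\omega+\eta$, where $\eta$ is standard and $\omega$ is either $2A_8$ or a class \eqref{eq:gens} other than $A_8$. Then $\omega-E_i$ is the class of a plane line, conic or singular cubic, or is the $(-1)$-class $2A_8-E_i$. So it lies in $\cC$, and we may assume that $\eta\neq 0$.

We have $(\omega-E_i)\cdot A_j\geq -K_S\cdot\omega-1>0$. If $\omega'$ is $H$, $F_1$ or $F_1+F_2$, then $(\omega-E_i)\cdot\omega'=\omega\cdot\omega'$, which is positive unless $\omega=\omega'=F_1$. Since $\gamma$ is not a proper multiple of $F_1$, we get $(\omega-E_i)\cdot\eta>0$. By Lemma \ref{lemm:exist}, $\eta$ is represented by a rational curve or by a union of fibers. Adding a general rational curve of class $\omega-E_i$ gives a connected member of $V(\gamma-E_i)$, as required.

It remains to see that $E_i\cdot\alpha<\gamma\cdot\alpha$ for two of $i=3,4,5$. If $\gamma\cdot\alpha\geq 2$, this holds because at most one $(-1)$-curve has product $\geq 2$ with $\alpha$.

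If $\gamma\cdot\alpha=1$, we choose the basis more carefully. The class $\gamma+\alpha/2$ lies on the wall $\alpha^\perp$, so it lies in a closed Weyl chamber for which $\alpha$ is a simple root. Every other simple root $\rho$ has $|\alpha\cdot\rho|\leq 1$. Hence $\gamma\cdot\rho\geq-1/2$, and so $\gamma\cdot\rho\geq 0$. Thus $\gamma$ is standard in the corresponding basis. A simple root has positive product with at most one of $E_3,E_4,E_5$.
\end{proof}

\subsection{The induction}

\begin{theo}\label{theo:irred}
For every class $\beta$ other than $A_8$ and $2A_8$, the set $V(\beta)$ is irreducible or empty.
\end{theo}

\begin{proof}
We use induction on the degree $e$ of $\beta$, and for fixed $e$ on the Picard rank, over all surfaces satisfying (H). Assume that $V(\beta)$ is nonempty.

\textbf{Step 1: reductions.}
If $\beta$ is not nef, then $\beta\cdot E<0$ for some $(-1)$-curve $E$, and $V(\beta)$ is open in $E+V(\beta-E)$. As $(\beta-E)\cdot E\leq 0$, the class $\beta-E$ is not $A_8$ or $2A_8$, and induction applies. If $\beta$ is nef of square $0$, then $V(\beta)$ is open in $|\beta|$. We treated $A_7$ in Section \ref{subsec:classes}. So we may assume that $\beta\in\cC$ and $e\geq 3$. Rational curves are then dense in $V(\beta)$.

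Suppose that $d\geq 5$, and blow up a general point $q$, with exceptional curve $E$. Each component of $V(\beta)$ has a member which passes simply through $q$ and lies on no other component. These members lie in the image of $V(\beta-E)$, which is irreducible by induction. So there is only one component.

If $\beta\cdot E=0$ for a $(-1)$-curve $E$, contract $E$. This preserves (H). The rational curves of class $\beta$ become the rational curves avoiding the image of $E$, and induction applies.

Thus we may assume that $d\leq 4$ and that $\beta$ is ample. Let $\cE$ be the set of $(-1)$-curves $E$ such that $\beta-E$ lies in $\cC$ and is not $2A_8$ or $3A_8$.

\textbf{Step 2: every component $M$ contains a map with a leaf in $\cE$.}
By Lemma \ref{lemm:break} with $\Lambda=\langle\beta,K_S\rangle$, the component $M$ contains a gluing of two maps whose classes $\gamma_1,\gamma_2$ are not proportional to $K_S$. Choose such a gluing with $\gamma_1$ of minimal degree.

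Suppose that this degree is at least $2$. Since the Picard rank is at least $6$, Lemma \ref{lemm:break} applies to $\gamma_1$ with $\Lambda=\langle\gamma_1,\gamma_2,K_S\rangle$. By Lemma \ref{lemm:glue}, $M$ contains a gluing of the resulting pair of curves with a general rational curve of class $\gamma_2$. One curve of the pair is a leaf of this gluing. Neither its class nor the complementary class lies in $\Lambda$, which contradicts minimality. So $\gamma_1$ has degree $1$, and it is the class of a member of $\cE$.

\textbf{Step 3: each $E\in\cE$ is a leaf in exactly one component $M(E)$.}
Put $\gamma=\beta-E$. Then $\gamma\cdot E=\beta\cdot E+1\geq 2$, so $E$ does occur as a leaf. By induction $V(\gamma)$ is irreducible. By Lemma \ref{lemm:glue}, a component in which $E$ is a leaf contains $E+\Gamma$ for every $\Gamma\in V(\gamma)$ not containing $E$. So it suffices to find one such curve $E+\Gamma$ lying on only one component.

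If $\gamma=A_7$ in some basis, then $\gamma\cdot E\geq 2$ forces $d=1$, and Lemma \ref{lemm:quartic} applies. Otherwise Lemma \ref{lemm:split}(1) gives $\gamma=F+\eta$ or $\gamma=F+G+\eta$ with $\eta$ nef. In the second case we choose $G$ different from $E$ and from $2A_8-E$. By Lemma \ref{lemm:exist}(1), some $\Gamma\in V(\gamma)$ contains a smooth curve of class $F$ and does not contain $E$.

The class $\beta-F$ is not $A_8$ or $2A_8$. In the first case this is because $A_8-E$ and $2A_8-E$ are not nef, and in the second it follows from the choice of $G$. So $V(\beta-F)$ is irreducible by induction, and Lemma \ref{lemm:comb} applies.

\textbf{Step 4: if $E,L\in\cE$ and $\eta=\beta-E-L\in\cC$, then $M(E)=M(L)$.}
We may assume that $E\neq L$. Since $\beta-L$ is nef, $\eta\cdot E=(\beta-L)\cdot E+1>0$. Likewise $\eta\cdot L>0$. Attaching $E$ and $L$ to a rational curve of class $\eta$ gives a map in $R(\beta)$ of which both are leaves.

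\textbf{Step 5: all the $M(E)$ coincide.}
Fix a basis in which $\beta$ is standard. The curve $E_r$ is the only $(-1)$-curve having non-negative product with every simple root. In particular, $\beta-E$ can be a multiple of $A_8$ only if $E=E_r$.

Let $E\in\cE$, and let $\alpha$ be a positive root with $E\cdot\alpha=-1$. Then $E'=E-\alpha$ is a $(-1)$-curve. The class $\gamma=\beta-E$ has $\gamma\cdot\alpha>0$, so $\beta-E'=\gamma+\alpha\in\cC$ by Lemma \ref{lemm:exist}(3). Thus $E'\in\cE$, except possibly when $E'=E_r$. We claim that
\begin{equation}\label{eq:move}
M(E)=M(E')\quad\text{whenever }E'\in\cE .
\end{equation}
By Lemma \ref{lemm:split}(2) there is a $(-1)$-curve $L\neq E_r$ such that $\eta=\gamma-L\in\cC$ and $\eta\cdot\alpha>0$. If $\eta=E'$, then $\beta-E-E'=L$ and Step 4 applies. Otherwise $\eta\cdot E=\eta\cdot E'+\eta\cdot\alpha>0$. So $\beta-L=\eta+E$ lies in $\cC$, and $L\in\cE$. Both $\beta-L-E=\eta$ and $\beta-L-E'=\eta+\alpha$ lie in $\cC$. Step 4 now gives $M(E)=M(L)=M(E')$, which proves \eqref{eq:move}.

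If $E\neq E_r$, then $E\cdot\alpha<0$ for some simple root $\alpha$. Either $E\cdot\alpha=-1$, or $d=1$ and $E=-K_S+\alpha$. In the latter case we use instead the positive root $\alpha+\alpha'$, where $\alpha'$ is a simple root with $\alpha\cdot\alpha'=1$. Its product with $E$ is $-1$, and subtracting it gives $-K_S-\alpha'\neq E_r$.

Subtracting positive roots in this way, we reach $E_r$ after finitely many steps. The last step subtracts a simple root having product $1$ with $E_r$, so it starts from $E_{r-1}$. By \eqref{eq:move}, every $E\in\cE$ other than $E_r$ has $M(E)=M(E_{r-1})$, and this also equals $M(E_r)$ if $E_r\in\cE$. By Step 2 there is only one component.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Let $e$ be the degree of $\beta$. The components whose general member is birational from an irreducible domain are the closures of the components of $R(\beta)$. By Lemma \ref{lemm:exist}(2) they exist exactly when $\beta^2>0$. There is then only one by Theorem \ref{theo:irred}, and its general member is free by Proposition \ref{prop:free}(1). This gives (1).

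Now let $\beta=m\gamma$ with $m\geq 2$ and $\gamma\in\cC$ of degree $c$. The space of degree $m$ maps $\bP^1\to\bP^1$ is open in $\bP^{2m+1}$. So the degree $m$ covers by $\bP^1$ of the rational curves in a given component of $V(\gamma)$ form an irreducible locus of dimension
\[
(c-1)+(2m-2)=(e-1)-(m-1)(c-2).
\]
Every remaining component with irreducible general domain is the closure of such a locus.

If $c\geq 3$, the locus has less than the expected dimension, so its closure is not a component. If $c=2$, it has the expected dimension, and its general member is free by Proposition \ref{prop:free}(1). So its closure is a component. Since $V(\gamma)$ is irreducible in cases (i) and (ii), this gives (2). If $c=1$, then $d=1$ and $\gamma=-K_S$, because $\gamma$ is nef. These loci all have dimension $2m-2$, which is larger than the dimension of any other family with irreducible domain. So their closures are components, which gives (3).
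\end{proof}

\end{document}
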